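# The maximal $B_s$–$\bar B_s$ mixing amplitude in an SO(10) SUSY GUT model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound analytically the gluino contribution to $B_s$–$\bar B_s$ mixing in the SO(10) model of Chang, Masiero and Murayama. The renormalisation group flow necessarily generates left-right operators, which the original analysis omitted. At leading order and for a 2.2 TeV gluino, the maximum of the amplitude over the parameter space lies between 0.74 and 1.03 times the Standard Model amplitude. The right-handed term alone cannot exceed 0.20. If the right-handed down squarks are lighter than twice the gluino mass, the omitted term is at least three times the retained one. With the measured reactor angle, $\epsilon_K$ then limits the $B_s$ effect to $3\times10^{-3}$ for two thirds of the values of a GUT phase.

## 1 Introduction

Unification places right-handed down quarks and lepton doublets in one multiplet, so neutrino mixing can reappear among squarks. In the model of Chang, Masiero and Murayama (CMM) [1] the large top Yukawa coupling resides in

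$$W\supset\tfrac12\,\mathbf{16}^TY^U\mathbf{16}\;\mathbf{10_H}.\tag{1}$$

Down quarks and charged leptons couple to a second field $\mathbf{10'_H}$ through a dimension-5 term. In the basis where $Y^U$ is diagonal, their Yukawa matrix is $V^*_{\rm CKM}\,{\rm diag}(y_d,y_s,y_b)\,U_{\rm PMNS}$ up to free phases. At a scale $M_{10}$ the group breaks to SU(5), with $\mathbf{16}\to\Psi(\mathbf{10})+\Phi(\bar{\mathbf 5})+N$. The MSSM holds below $M_{\rm GUT}$. Starting from universal soft terms $m_0,a_0$ at $M_{\rm Pl}$, the renormalisation group (RG) flow lowers the third-generation sfermion masses. The PMNS matrix turns this splitting into $\tilde b_R$–$\tilde s_R$ mixing.

Jäger and Nierste [2] found numerically that $\Delta M_{B_s}$ could reach 16 times its Standard Model (SM) value for a 195 GeV gluino. Girrbach et al. [3] performed a global analysis, and Trine, Westhoff and Wiesenfeldt [4] studied kaon mixing. The Higgs mass and $\mu\to e\gamma$ with $\theta_{13}\neq0$ were later found to put the model under strong pressure (see [5]).

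Refs. [2,4] keep only the gluino box with two right-handed squarks. To our knowledge, so do the other studies of this model. However, boxes with one squark of each chirality are known to be enhanced, in the MSSM [6] and in other unified models [7]. We prove that the CMM model cannot avoid them, bracket the maximum of the full amplitude, and relate it to $\epsilon_K$.

We use one-loop RG equations and leading-order matching at the gluino mass $m_{\tilde g}$, and we neglect left-right squark mixing. Our assumptions are:

1. The soft terms are real and universal at $M_{\rm Pl}$, with $m_0^2\ge0$ and, as in [2], no D-term from SO(10) breaking. The only large Yukawa couplings are those contained in (1).
2. The squared soft masses of $\Psi_3,\Phi_3,N_3$ and $\mathbf{5_H}$ are non-negative between $M_{10}$ and $M_{\rm GUT}$. Those of $\tilde t_R$ and $\tilde\tau_L$ are non-negative at $m_{\tilde g}$.
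3. The SU(5) theory is asymptotically free. This is needed only for (13) and its consequences.

The upper bounds hold for any $a_0$ and $M_{10}$, and for any additional SO(10) multiplets that enter only through the gauge beta function. They do not require the fixed-point condition on $y_t$ imposed in [2].

## 2 The top Yukawa coupling

Consider first a range of scales with a single large Yukawa coupling $y$. Let the gauge couplings and gaugino masses start from common values $\alpha_*,M_*$ at $\mu_*$. Put $s=(\alpha_*/2\pi)\ln(\mu_*/\mu)$ and $Y=y^2/4\pi\alpha_*$. Let $A$ be the trilinear term and $\Sigma$ the sum of the three squared soft masses in the Yukawa vertex. The RG equations [8] read

$$Y'=Y\left(\frac{E'}{E}-nY\right),\qquad A'=f'-nYA,\qquad \Sigma'=G'-nY(\Sigma+A^2),\tag{2}$$

where

$$E=\prod_j(1+b_js)^{c_j/b_j},\qquad f=A_*+M_*\frac{sE'}{E},\qquad G=M_*^2\left(\frac{s^2E'}{E}\right)'.$$

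In the MSSM, $n=6$, $c_j=(13/15,3,16/3)$ and $b_j=(33/5,1,-3)$. In SO(10), $n=5+5+4$ and $c=63/2$, with $b=-4$ for the Higgs sector of [2]. Each soft mass in the vertex is lowered by an integer multiple of $I=\int Y(\Sigma+A^2)\,ds$.

We write the solution of Ibáñez and López [9] in a form that displays its positivity. Define

$$F=\int_0^sE,\qquad Z=1+nY_*F,\qquad P=\int_0^sZ'f,\qquad Q=\int_0^sZ'(\Sigma_*+G+f^2).$$

Differentiation shows that $Y=Y_*E/Z$, $A=f-P/Z$ and $nI=Q/Z-P^2/Z^2$ solve (2). Integrating by parts gives

$$nI=w\left[\Sigma_*+(1-w)(A_*+uM_*)^2+vM_*^2\right],\qquad A=f-w(A_*+uM_*),\tag{3}$$

with

$$w=1-\frac1Z=\frac{nYF}{E},\qquad u=\frac{sE}{F}-1,\qquad v=\frac{s^2E'}{F}-u^2.$$

For the weight $E\,ds/F$, the quantity $vM_*^2$ is the mean of $G\ge0$ plus the variance of $f$. Hence $\Sigma_*\ge0$ implies $I\ge0$.

We use the inputs

| $m_{\tilde g}$ | $\alpha_{\rm GUT}$ | $\alpha_s(m_{\tilde g})$ | $\alpha_s(m_t)$ | $\alpha_s(m_b)$ | $\lvert V_{ts}V_{tb}\rvert$ |
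|---|---|---|---|---|---|
| 2.2 TeV | 1/26 | 1/12 | 0.108 | 0.225 | 0.041 |

and measure soft terms in units of $m_{\tilde g}$. The unified gaugino mass is then $M=6/13$. The MSSM stage ends at $s=7/39$, where $E=7.188$, $F=0.523$, $u=1.467$ and $v=4.267$. From now on $I$ and $w$ refer to this stage:

$$6I=w\left[\Sigma_G+(1-w)(A_G+0.677)^2+0.909\right],\qquad w=\left(\frac{y_t(m_{\tilde g})}{1.052}\right)^2.\tag{4}$$

The subscript $G$ denotes values at $M_{\rm GUT}$. Since $y_t\sin\beta\approx0.82$, we have $w>1/2$ for every $\tan\beta$.

Next we follow the third generation through the unified stages. At $M_{10}$,

$$m_{\mathbf{16}}^2=m_0^2+\tfrac{45}8G_{10}-5I_{10},\qquad m_{\mathbf{10}}^2=m_0^2+\tfrac92G_{10}-4I_{10}=\tfrac15m_0^2+\tfrac45m_{\mathbf{16}}^2.\tag{5}$$

Here $G_{10}=(2/\pi)\int\alpha M^2\,d\ln\mu$ is the gaugino contribution, and $I_{10}\ge0$ by (3). The last equality holds because the gauge and Yukawa coefficients have the same ratio $4/5$.

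In SU(5) the top and neutrino couplings give two integrals $I_t$ and $I_\nu$. Both are non-negative by assumption 2. With $G_5$ defined like $G_{10}$, the masses at $M_{\rm GUT}$ are

$$\begin{aligned}m_\Psi^2&=m_{\mathbf{16}}^2+\tfrac{18}5G_5-3I_t,& m_\Phi^2&=m_{\mathbf{16}}^2+\tfrac{12}5G_5-I_\nu,\\ m_H^2&=m_{\mathbf{10}}^2+\tfrac{12}5G_5-3I_t-I_\nu,& m_N^2&=m_{\mathbf{16}}^2-5I_\nu.\end{aligned}\tag{6}$$

Since $\Sigma_G=2m_\Psi^2+m_H^2\ge0$, also $I\ge0$. The splittings from the light generations, and the splitting between the two Higgs multiplets, are

$$\Delta_\Psi=5I_{10}+3I_t,\qquad\Delta_\Phi=5I_{10}+I_\nu,\qquad\Delta_H=4I_{10}+3I_t+I_\nu.$$

The Higgs splitting sources the hypercharge term in the MSSM RG equations. This term shifts a squared mass of hypercharge $q$ by $6q\sigma$, where

$$\sigma=\frac1{66}\left(1-\frac{\alpha_1(m_{\tilde g})}{\alpha_{\rm GUT}}\right)\Delta_H=0.00822\,\Delta_H.$$

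It follows that

$$0\le\Delta_\Psi,\ \Delta_\Phi\le\tfrac54\Delta_H\le153\,\sigma.\tag{7}$$

The squared soft masses at $m_{\tilde g}$ are

$$\begin{aligned}x_{Q3}&=m_\Psi^2+0.790+\sigma-I,&x_{Q1}&=x_{Q3}+\Delta_\Psi+I,\\x_{D3}&=m_\Phi^2+0.703+2\sigma,&x_{D1}&=x_{D3}+\Delta_\Phi,\\x_{U3}&=m_\Psi^2+0.713-4\sigma-2I,&x_{L3}&=m_\Phi^2+0.098-3\sigma.\end{aligned}\tag{8}$$

The constants are the gaugino contributions $\sum_j(2C_j/b_j)(M^2-M_j^2)$, with Casimir invariants $C_j$. The box diagrams depend on the spectrum only through the non-negative functions

$$D_L(t)=\frac1{t+x_{Q3}}-\frac1{t+x_{Q1}},\qquad D_R(t)=\frac1{t+x_{D3}}-\frac1{t+x_{D1}},\tag{9}$$

where $t\ge0$ is the squared Euclidean loop momentum.

We first bound these functions from above. The condition $x_{L3}\ge0$ gives $x_{D3}\ge0.60+5\sigma$. With (7),

$$x_{D1}-0.60\le32\,(x_{D3}-0.60).$$

Eliminating $I$ from (8) and using $x_{U3}\ge0$ gives $x_{Q3}\ge\frac12m_\Psi^2+3\sigma+0.433$. Also $x_{Q1}\le m_\Psi^2+154\sigma+0.791$. Because $m_\Psi^2\ge0$,

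$$x_{Q1}-0.42\le52\,(x_{Q3}-0.42).$$

For $p>0$, $z\ge0$ and $k>1$ we have $(p+z)(p+kz)\ge(1+\sqrt k)^2pz$, and therefore

$$\frac1{p+z}-\frac1{p+kz}\le\frac{\sqrt k-1}{\sqrt k+1}\,\frac1p.$$

Taking $k=52$ and $k=32$ yields

$$D_L(t)\le\frac{0.76}{t+0.42},\qquad D_R(t)\le\frac{0.70}{t+0.60}.\tag{10}$$

We now show that $D_L$ cannot be small compared with $D_R$. Let $d=\Delta_\Psi+I-\Delta_\Phi=3I_t+I-I_\nu$ be the excess of the left-handed splitting. Equation (4) gives $I\ge(\Sigma_G+0.909)/12$. Equations (5) and (6) give

$$\Sigma_G=\tfrac15m_0^2+\tfrac{14}5m_{\mathbf{16}}^2+\tfrac{48}5G_5-9I_t-I_\nu.$$

Hence

$$d\ge\tfrac94I_t+\left(\tfrac7{30}m_{\mathbf{16}}^2-\tfrac{13}{12}I_\nu\right)+\tfrac45G_5+0.075\ \ge\ \tfrac45G_5+0.075.\tag{11}$$

The bracket is non-negative because $m_N^2\ge0$ means $I_\nu\le m_{\mathbf{16}}^2/5$.

From (6) and (8), $x_{Q1}-x_{D1}\le\frac65G_5+0.088$. With $M_{\rm Pl}=10^3M_{\rm GUT}$, assumption 3 gives $G_5\le(2/\pi)\alpha_{\rm GUT}M^2\ln10^3<0.04$. Thus

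$$x_{Q3}-x_{D3}=x_{Q1}-x_{D1}-d\le0.03.\tag{12}$$

Using $x_{D1}\ge x_{D3}\ge0.7$ and $x_{D1}\ge\Delta_\Phi$, we find

$$\frac{t+x_{Q3}}{t+x_{D3}}\le1.043,\qquad\frac{t+x_{Q1}}{t+x_{D1}}\le1.043\left(1+\frac d{\Delta_\Phi}\right).$$

The ratio $D_R/D_L$ is the product of these two ratios and $\Delta_\Phi/(\Delta_\Phi+d)$. Therefore

$$D_R(t)\le1.1\,D_L(t)\qquad\text{for all }t\ge0.\tag{13}$$

## 3 $B_s$–$\bar B_s$ mixing

Each down-squark mass matrix is a multiple of the unit matrix minus a term of rank one. The flavour-changing propagators are therefore exactly $\lambda_LD_L$ and $\lambda_RD_R$. Here $\lambda_L=V_{ts}^*V_{tb}$ and $|\lambda_R|=|U_{\mu3}U_{\tau3}|\le1/2$, and the phase of $\lambda_R$ is free. The boxes involving $\lambda_R$ generate

$$O_R=(\bar s_R\gamma_\mu b_R)^2,\qquad O_4=(\bar s_R^\alpha b_L^\alpha)(\bar s_L^\beta b_R^\beta),\qquad O_5=(\bar s_R^\alpha b_L^\beta)(\bar s_L^\beta b_R^\alpha).$$

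We take the colour and Dirac factors from [10] and keep the squark propagators unexpanded. With the notation $\langle g\rangle=\int_0^\infty dt\,t\,g(t)/(1+t)^2$, the coefficients in the Hamiltonian are

$$\begin{aligned}C_R&=\frac{\alpha_s^2}{m_{\tilde g}^2}\lambda_R^2\left\langle\frac{11t-4}{36}D_R^2\right\rangle,\\ C_4&=-\frac{\alpha_s^2}{m_{\tilde g}^2}\lambda_L\lambda_R\left\langle\frac{7+t}3D_LD_R\right\rangle,\qquad C_5=-\frac{\alpha_s^2}{m_{\tilde g}^2}\lambda_L\lambda_R\left\langle\frac{1-5t}9D_LD_R\right\rangle.\end{aligned}\tag{14}$$

The first is the term computed in [2]. As there, we leave aside contributions with purely CKM flavour structure.

QCD running [11] multiplies $C_R$, $C_5$ and $C_4+C_5/3$ by $\zeta^2$, $\zeta$ and $\zeta^{-8}$, respectively, where

$$\zeta=\left[\frac{\alpha_s(m_{\tilde g})}{\alpha_s(m_t)}\right]^{1/7}\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{3/23}=0.876.$$

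Let $\rho_4,\rho_5$ be the matrix elements of $O_4,O_5$ divided by that of $O_R$. The left-right operators then enter with the weight

$$W(t)=\zeta^{-8}\rho_4\,\frac{64+4t}{27}+\zeta\left(\rho_5-\frac{\rho_4}3\right)\frac{1-5t}9.\tag{15}$$

The bag parameters of [12] correspond to $\rho_4=1.66$ and $\rho_5=0.90$, so $W=11.4+0.543\,t$. The SM coefficient at $m_b$ is $7.8\,G_F^2M_W^2\lambda_L^2/16\pi^2$. Writing $M_{12}=M_{12}^{\rm SM}(1+h)$, we obtain

$$h=\kappa\,h_{LR}\,e^{i\xi}+\kappa^2h_{RR}\,e^{2i\xi},\qquad\kappa=2|\lambda_R|\le1,\tag{16}$$

with a free phase $\xi$ and

$$h_{LR}=0.219\,\langle(t+21)D_LD_R\rangle,\qquad h_{RR}=0.105\,\langle(11t-4)D_R^2\rangle.\tag{17}$$

All the integrals follow from $p(x)=\langle1/(t+x)\rangle=1/(1-x)+x\ln x/(1-x)^2$, through

$$\left\langle\frac1{(t+x)(t+y)}\right\rangle=\frac{p(x)-p(y)}{y-x},\qquad\left\langle\frac t{(t+x)(t+y)}\right\rangle=\frac{y\,p(y)-x\,p(x)}{y-x}.\tag{18}$$

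For the upper bound we insert (10). At $(x,y)=(0.42,0.60)$ the integrals (18) are 0.315 and 0.452. Hence $h_{LR}\le0.219\times0.76\times0.70\times7.07<0.83$.

The integrand of $h_{RR}$ changes sign at $t=4/11$. We have $\langle(11t-4)/(t+0.6)^2\rangle=3.56$, and the negative part of this integral has modulus below

$$\frac1{0.36}\int_0^{4/11}t(4-11t)\,dt<0.25.$$

The positive part is thus below 3.81, and $|h_{RR}|\le0.105\times0.49\times3.81<0.20$. For every allowed parameter set,

$$h_{LR}\le0.83,\qquad|h_{RR}|\le0.20,\qquad|h|\le1.03.\tag{19}$$

These bounds also hold in the presence of the D-term of [3] if $D\ge0$, since it only increases $\sigma$ in (7).

To see how closely (19) can be approached, take $M_{10}=M_{\rm GUT}$ and $b=-4$. Let $Y_G=y_t^2/g^2$ at $M_{\rm GUT}$. Then $w=3.138Y_G/(1+3.138Y_G)$, while the SO(10) stage has $w_{10}=0.3353\,Y_G$. Applied to that stage, (3) gives

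$$\begin{aligned}\Delta_\Psi=\Delta_\Phi&=\tfrac5{14}w_{10}\left[3m_0^2+(1-w_{10})(a_0+0.302)^2+0.275\right],\\ m_\Psi^2=m_\Phi^2=m_N^2&=m_0^2+0.161-\Delta_\Psi,\\ A_G&=(1-w_{10})(a_0+0.302)+0.224.\end{aligned}$$

Equations (4), (5), (8) and (17) then give two explicit points:

| | $Y_G$ | $m_0^2$ | $a_0$ | $m_\Psi^2$ | $x_{Q1}$ | $x_{Q3}$ | $x_{D1}$ | $x_{D3}$ | $x_{U3}$ | $x_{L3}$ | $h_{LR}$ | $h_{RR}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| A | 55/28 | 5 | −4.68 | 0.03 | 5.98 | 0.56 | 5.93 | 0.80 | 0.02 | 0.03 | 0.66 | 0.084 |
| B | 0.52 | 2 | −4.2 | 0.99 | 2.96 | 1.15 | 2.88 | 1.71 | 0.41 | 1.06 | 0.069 | 0.006 |

Both satisfy assumptions 1–3. Point A lies at the SO(10) fixed point $Y_G=(c+b)/n$, the boundary used in [2]. (Ref. [3] quotes half this ratio. The upper bounds do not depend on that normalisation.) With $\kappa=1$ and $\xi=0$, point A shows that

$$\boxed{\,0.74\le\max|h|\le1.03\,}\qquad(m_{\tilde g}=2.2\ {\rm TeV}).\tag{20}$$

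The maximum is thus more than 3.5 times the largest value that $O_R$ alone can produce. As a rough check, rescaling $h_{RR}=0.084$ by $\alpha_s^2/m_{\tilde g}^2$ to 195 GeV gives about 17, the size of the effect found in [2].

Point A serves only to test the bound: it has $\tan\beta\approx1.5$ and a very light stop and stau. Point B has $y_t=0.83$ and a right-handed stop at 1.4 TeV. It gives a 7.5% effect, of which the formula of [2] captures less than a tenth. We have not imposed the Higgs mass or lepton flavour limits on either point. Such constraints can lower the maximum, but they leave (19) valid.

The dominance of the left-right term is not special to these points. Let $\tau=\langle tD_R^2\rangle/\langle D_R^2\rangle$. By (13) and (17),

$$\frac{|h_{RR}|}{h_{LR}}\le0.53\,\frac{|11\tau-4|}{\tau+21}<5.9.\tag{21}$$

The weight defining $\tau$ is proportional to $(t+x_{D1})^{-2}(t+x_{D3})^{-2}$. Raising either mass multiplies it by an increasing function of $t$, and so increases $\tau$. If $x_{D3}\le x_{D1}\le x$, then

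$$\tau\le\frac{\langle t/(t+x)^4\rangle}{\langle1/(t+x)^4\rangle}=-\frac{3p''(x)}{p'''(x)}-x.$$

This equals 1.645 at $x=4$ and 2.77 at $x=9$. Therefore

$$|h_{RR}|\le\tfrac13h_{LR}\quad\text{if }m_{\tilde s_R}\le2m_{\tilde g},\qquad|h_{RR}|\le0.6\,h_{LR}\quad\text{if }m_{\tilde s_R}\le3m_{\tilde g},\tag{22}$$

where $m_{\tilde s_R}$ is the common mass of the first two generations.

The constants above carry the usual leading-order and hadronic uncertainties. The factors 0.76 and 0.70 in (10) are the most sensitive to two-loop running, because they rest on the small quantity $\sigma$. Replacing both by 1 would give $h_{LR}\le1.55$ and $|h_{RR}|\le0.40$.

## 4 $K$–$\bar K$ mixing

Since $\theta_{13}\ne0$, the same functions $D_L$ and $D_R$ govern $s\to d$ transitions. In this section we take the right-handed down-quark rotation to be the PMNS matrix, with $\sin^2\theta_{13}=0.022$ and $\theta_{23}=45^\circ$. Then $|\lambda_R^K|=0.1037$ and $|\lambda_L^K|=0.0086\times0.041$.

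At 3 GeV the bag parameters are $B_1=0.524$, $B_4=0.897$ and $B_5=0.688$ [13]. With $m_s+m_d=89$ MeV they give $\rho_4=40$ and $\rho_5=10.3$. Running to this scale gives $\zeta=0.863$, so (15) becomes $W=307+20.6\,t$.

The shift of $\epsilon_K$ is $\sin\phi_\epsilon\,{\rm Im}\,M_{12}^K/\Delta M_K$. For $f_K=155.7$ MeV and the measured $\epsilon_K$, $\phi_\epsilon$ and $\Delta M_K$, its normalisation is

$$\frac{\alpha_s^2}{m_{\tilde g}^2}\,\frac{f_K^2m_KB_1\sin\phi_\epsilon}{3\,|\epsilon_K|\,\Delta M_K}=2.68\times10^5.$$

Up to an overall sign, (14) gives

$$\frac{\delta\epsilon_K}{\epsilon_K}=e_{LR}\sin(\chi+\beta_K)+e_{RR}\sin2\chi.\tag{23}$$

Here $\chi$ is a GUT phase independent of $\xi$, and $|\beta_K|\approx23^\circ$ is the CKM phase of $\lambda_L^K$. Comparing the integrands with (17),

$$\begin{aligned}e_{LR}&=9.80\,\langle(307+20.6\,t)D_LD_R\rangle\ \ge\ 650\,h_{LR},\\ e_{RR}&=59.7\,\langle(11t-4)D_R^2\rangle\ =\ 569\,h_{RR}.\end{aligned}\tag{24}$$

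The overall mass scale cancels in these relations, apart from logarithms.

Averaged over $\chi$, the square of (23) is $(e_{LR}^2+e_{RR}^2)/2$. The Cauchy–Schwarz inequality then gives, for every spectrum,

$$\left(\frac{\delta\epsilon_K}{\epsilon_K}\right)_{\rm rms}\ge300\,\bigl(h_{LR}+|h_{RR}|\bigr)\ge300\,|h|.\tag{25}$$

The SM prediction agrees with the measured $\epsilon_K$ [14], and we conservatively allow $|\delta\epsilon_K/\epsilon_K|\le0.3$. Suppose that $|h_{RR}|\le h_{LR}/3$. This holds at points A and B and, by (22), whenever $m_{\tilde s_R}\le2m_{\tilde g}$. Then $|h|\le\frac43h_{LR}$, and (23) and (24) imply

$$|h|\le\frac{0.4}{650\,|\sin(\chi+\beta_K)|-190}\tag{26}$$

wherever the denominator is positive. For $|\sin(\chi+\beta_K)|\ge1/2$, which is two thirds of all phases, this gives $|h|<3\times10^{-3}$.

Under the same condition we can quantify the tuning needed for $|h|\ge0.01$. Dividing (23) by $e_{LR}$, the constraint becomes

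$$\left|\sin(\chi+\beta_K)+\varrho\sin2\chi\right|\le\eta,\qquad|\varrho|\le0.293,\qquad\eta=\frac{6.2\times10^{-4}}{|h|}\le0.062.$$

All solutions lie in the two arcs where $|\sin(\chi+\beta_K)|\le0.355$. On each arc the function inside the modulus is monotonic, with slope at least $0.934-0.586>0.34$ in magnitude. Each arc therefore contributes an interval no longer than $2\eta/0.34$. The allowed fraction of phases is below

$$\frac{1.2\times10^{-3}}{|h|}.\tag{27}$$

In the treatment of [4], $\epsilon_K$ gives no constraint when $\sin2\chi=0$. At these phases $|\sin(\chi+\beta_K)|>0.36$, so (23) requires $h_{LR}<1.3\times10^{-3}$. By (21), $|h|<0.01$ there for every spectrum.

The function (23) still has zeros at other phases, so $\epsilon_K$ alone does not exclude a large $B_s$ effect. The Yukawa corrections studied in [4] could also change $\lambda_R^K$, which would rescale (24). Neither possibility affects Section 3.

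In conclusion, the left-right operators are an unavoidable part of meson mixing in the CMM model, and they set the size of its largest effects. Equation (20) replaces the numerical maximum of [2] by an analytic two-sided bound that includes them. It scales as $1/m_{\tilde g}^2$ up to logarithms. Under our assumptions a 10% effect in $B_s$ mixing is therefore attainable up to $m_{\tilde g}\approx6$ TeV and impossible above about 7 TeV, whereas $O_R$ alone could not produce it above about 3 TeV. The kaon bounds complement the $\mu\to e\gamma$ constraint discussed in [5], since they use only quark observables and do not depend on the higgsino mass.
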